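\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\parskip=\smallskipamount
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Boundary regularity and $s$-H-convexity]{An Example of Optimal Regularity on $s$-H-Convexity in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32T20, 32F17. Secondary 60H30.}
\keywords{$s$-H-convexity, worm domain, Stein neighborhood basis.}

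\begin{abstract}
For bounded domains in $\C^2$, we determine the H\"older regularity of the boundary at which a Stein neighborhood basis of the closure forces $s$-H-convexity. There is an example of class $\cC^2$ for which $s$-H-convexity fails for every $s\geq1$, and any prescribed rate can be violated. In the class $\cC^{2,\alpha}$, $\alpha>0$, a Stein neighborhood basis implies $1$-H-convexity.
\end{abstract}

\maketitle

\section{Introduction}

For $K\subseteq\C^n$ and $\epsilon>0$, let $K(\epsilon)$ denote the set of points at distance less than $\epsilon$ from $K$. A compact set $K$ is \emph{$s$-H-convex}, where $s\geq1$, if for some $C\in(0,1]$ and every $\epsilon\in(0,1]$ one can find a pseudoconvex open set $D$ with
\begin{align*}
K(C\epsilon^s)\subseteq D\subseteq K(\epsilon).
\end{align*}
This is a quantitative way of having a Stein neighborhood basis. Building on work of A.~Dufresnoy \cite{Du}, J.~Chaumat and A.-M.~Chollet \cite{CC} used it to solve the $\overline\partial$-equation on compact sets.

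The worm domain of K.~Diederich and J.~E.~Forn{\ae}ss \cite{DF} shows that the closure of a smoothly bounded pseudoconvex domain may have no Stein neighborhood basis at all. When a basis does exist, one would like to know whether a quantitative one comes for free. L.~Simon and B.~Stens{\o}nes \cite{SS} showed that it does not: they found a domain in $\C^2$ with $\cC^{1,1}$ boundary whose closure has a Stein neighborhood basis and is $s$-H-convex for no $s$. For boundaries of class $\cC^2$ or $\cC^\infty$ they left open whether even $1$-H-convexity can fail. Earlier, S.~\c{S}ahuto\u{g}lu \cite{Sa} had asked whether, for smooth domains, a Stein neighborhood basis can always be replaced by a \emph{strong} one, that is, by the sublevel sets of a defining function.

We settle both cases of the question of Simon and Stens{\o}nes, and the answers are different. The first result raises the regularity of their example to $\cC^2$ and replaces powers by an arbitrary rate.

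\begin{theorem}\label{thm:example}
Let $\mu\colon(0,1]\to(0,1]$ be any function. There is a bounded pseudoconvex domain $\Omega\subseteq\C^2$ with boundary of class $\cC^2$ and with the following properties:
\begin{itemize}
\item $\overline\Omega$ has a Stein neighborhood basis,
\item for a sequence $\epsilon_k\to0$, no pseudoconvex open set $D$ satisfies $\Omega(\mu(\epsilon_k))\subseteq D\subseteq\Omega(\epsilon_k)$,
\item the second derivatives of a defining function have modulus of continuity $O(1/\log(1/r))$.
\end{itemize}
For $\mu(\epsilon)=e^{-1/\epsilon}$, the set $\overline\Omega$ is therefore not $s$-H-convex for any $s\geq1$.
\end{theorem}

The second result shows that this regularity is the best possible on the H\"older scale. It also answers \c{S}ahuto\u{g}lu's question in dimension two.

\begin{theorem}\label{thm:optimal}
Let $0<\alpha<1$ and let $\Omega\subseteq\C^2$ be a bounded domain with boundary of class $\cC^{2,\alpha}$. If $\overline\Omega$ has a Stein neighborhood basis, then $\overline\Omega$ is $1$-H-convex. In fact, $\Omega$ has a defining function $r$ such that $\{r<\epsilon\}$ is strictly pseudoconvex for all small $\epsilon>0$.
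\end{theorem}

Our example is a worm domain over an annulus with a hole punched in it. The influence of a Riemann surface in the boundary on Stein neighborhoods was studied by E.~Bedford and Forn{\ae}ss \cite{BF}, and worms over general Riemann surfaces appear in \cite{ADF}. The idea of working with exactly critical winding is taken from \cite{SS}.

Section \ref{sec:prelim} introduces a family of worm domains and explains the construction informally. Section \ref{sec:failure} gives the obstruction to $s$-H-convexity, and Section \ref{sec:stein} produces the Stein neighborhoods and proves Theorem \ref{thm:example}. In Section \ref{sec:optimal} we deduce Theorem \ref{thm:optimal} from three lemmas, which are proved in Section \ref{sec:remaining}. The proofs of the two theorems are independent.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants which may change from line to line. On $\C\setminus\{0\}$ we use the local coordinate $\zeta=\log z=\theta+i\sigma$. The symbols $\nabla$, $\Delta$ and area refer to $(\theta,\sigma)$. For $w\in\C$ we put
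\begin{align*}
we^{-i\theta}=x+iy,\qquad W=e^{\sigma},\qquad h=we^{-i\zeta}=W(x+iy).
\end{align*}
The functions $W$ and $h$ are defined up to a common positive constant factor, and $(\zeta,h)$ are local holomorphic coordinates. The operator
\begin{align*}
P_su=W^{-s}\Delta(W^su)=\Delta u+2su_\sigma+s^2u
\end{align*}
is globally defined, and its formal adjoint is $P_{-s}$. For $R\geq2$ let
\begin{align*}
S_R=\{0<\theta<R\}\setminus\{e^\zeta\colon|\zeta-1|\leq1/2\}.
\end{align*}

\begin{lemma}\label{lem:base}
There are $R\in(2,5)$, $c_0>0$ and real analytic functions $f,f^*,m,g$ near the closure of $S:=S_R$ such that:
\begin{enumerate}
\item $f$ and $f^*$ are positive on $S$ and vanish on $bS$ with nonzero gradient, and $P_1f=0$,
\item $g=-c_0$ on $bS$,
\item if $h_0$ is a local holomorphic function of $\zeta$ with $\re h_0=Wf$ and $t\in\R$, then along every curve $h=th_0(\zeta)+\mathrm{const}$ we have
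\begin{align}\label{eq:key}
\Delta\big(Wf^*(y-tm)^2+t^2Wg\big)=c_0t^2W.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The principal Dirichlet eigenvalue of $-P_1$ on an annulus of $\theta$-width $l$ is $(\pi/l)^2-1$. By domain monotonicity, the principal eigenvalue of $S_R$ is positive for $R=2$ and negative for $R=5$. By continuity it vanishes for some $R\in(2,5)$. Let $f>0$ be the eigenfunction and put $f^*(z)=f(\overline z)$. Then $f^*$ spans the Dirichlet kernel of $P_{-1}$, and Hopf's lemma gives (1). Since $bS$ is real analytic, these functions and the solutions of the Dirichlet problems below extend analytically across $bS$.

The function $B=f^*/W$ is harmonic, and $\nabla B\cdot\nabla\im h_0$ is single-valued. Solve
\begin{align*}
\Delta u=2\nabla B\cdot\nabla\im h_0\ \text{ on }S,\qquad u=0\ \text{ on }bS,
\end{align*}
and put $m=u/f^*$. Let $Y=W(y-tm)$. Along a curve as in (3), the function $BY=B\im h-tu$ is harmonic. Hence
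\begin{align*}
\Delta\big(Wf^*(y-tm)^2\big)=\Delta(BY^2)=2B|\nabla Y|^2=t^2WQ,
\end{align*}
where $Q=2f^*W^{-2}|\nabla(\im h_0-Wm)|^2$ is single-valued and nonnegative on $S$.

Near the circle $|\zeta-1|=1/2$ the function $Wm$ is single-valued. On the other hand, $\im h_0$ has a nonzero period around this circle, because the normal derivative of $Wf$ has no zero on it. Thus $Q\not\equiv0$, and there is a $c_0>0$ with $\int_S(2c_0-Q)f^*=0$. By the Fredholm alternative we can solve $P_1g_1=2c_0-Q$ with $g_1=0$ on $bS$. The function $g=g_1-c_0$ satisfies $P_1g=c_0-Q$, which gives (2) and (3).
\end{proof}

Choose a smooth function $d$ near $\overline S$ which is negative on $S$ and equals $e^{N\delta_S}-1$ near $bS$, where $\delta_S$ is the signed distance to $bS$ and $N$ is large. Fix a small $d_0>0$ and put $V=\{d<d_0\}$. We may assume that Lemma \ref{lem:base} holds near $\overline V$, that $|\theta-R/2|\leq R$ on $\overline V$, that $f,f^*<0$ on $\overline V\setminus\overline S$, and that $\nabla d\neq0$ and $\Delta d+2d_\sigma>0$ on $\overline V\setminus S$.

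\begin{definition}
A convex $\cC^2$ function $\Phi\colon\R\to\R$ is \emph{admissible} if $\Phi=0$ on $(-\infty,0]$ and $\Phi(d_0)>1$. For such a function we set
\begin{align*}
\rho_\Phi=x+e^{\theta^2}|w|^2+\Phi(d(z)),\qquad\Omega_\Phi=\{(z,w)\in V\times\C\colon\rho_\Phi<0\}.
\end{align*}
\end{definition}

The fibers of $\Omega_\Phi$ are discs, and they are nonempty exactly where $\frac14e^{-\theta^2}-\Phi(d)>0$. At a zero of this function, convexity gives $\Phi'(d)\geq e^{-\theta^2}/(4d_0)$. If $d_0$ was chosen small enough, independently of $\Phi$, the function therefore has negative derivative in the direction $\nabla d$ at each of its zeros. It follows that $\Omega_\Phi\Subset V\times\C$ is connected and that $\rho_\Phi$ has no critical point on its zero set.

With $\varphi=\Phi(d)$ we have
\begin{align}\label{eq:phi}
P_1\varphi=\Phi''(d)|\nabla d|^2+\Phi'(d)(\Delta d+2d_\sigma)+\varphi\geq c(|\nabla\varphi|+\varphi).
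\end{align}
Let $\mathrm{Lev}(u;X)$ denote the complex Hessian of $u$ in the direction $X$, computed in the coordinates $(\zeta,h)$ with $|\sigma|\leq2\pi$. Since $We^{\theta^2}|w|^2=e^{\theta^2-\sigma}|h|^2$, we have
\begin{align}\label{eq:strict}
\mathrm{Lev}\big(We^{\theta^2}|w|^2;X\big)\geq c\big(|w|^2|X_1|^2+|X_2|^2\big).
\end{align}
As $Wx=\re h$, the function $W\rho_\Phi$ is plurisubharmonic. So $\Omega_\Phi$ is a bounded pseudoconvex domain with $\cC^2$ boundary.

Here is an informal account of what follows. To first order in $t$, the curves $h=th_0+i\cdot(\text{real constant})$ push $S\times\{0\}$ out of $\overline{\Omega_\Phi}$ while its edge stays in the boundary. The existence of Stein neighborhoods is thus decided by terms of order $t^2$. Over an annulus one of these curves closes up, and only a round-off $\Phi$ with curvature bounded below, as in \cite{SS}, can compete with it. The hole prevents the curves from closing up. They drift in the $y$-direction, where the boundary is strictly pseudoconvex, and each dyadic range of $|y|$ between $t$ and $\sqrt t$ contributes about $t^2$ in our favor. (This resembles the heavy tails of random affine recursions \cite{Go}.) The total margin $t^2\log(1/t)$ allows a round-off of curvature $1/\log(1/t)$. We insert such a round-off only at a very sparse sequence of scales. Between these scales the domain behaves like one without a Stein neighborhood basis.

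\section{The Obstruction to $s$-H-Convexity}\label{sec:failure}

As the relevant curves do not close up, we apply the Kontinuit\"atssatz to a family of pseudoconcave hypersurfaces.

\begin{lemma}\label{lem:hull}
Let $\Phi$ be admissible and vanish near $0$. Then some point outside $\overline{\Omega_\Phi}$ lies in every pseudoconvex open set $D\supseteq\overline{\Omega_\Phi}$.
\end{lemma}

\begin{proof}
Choose $d_1\in(0,d_0)$ with $\Phi(d_1)=0$, let $S'=\{d\leq d_1\}$, and choose $\delta>0$ with $f<-2\delta$ on $bS'$. Put $p=1+1/(2R)$ and $b=\cos((\theta-R/2)/R)$. Then $b>0$ and $P_{1-p}b<0$ on $S'$. With $\langle y\rangle=(1+y^2)^{1/2}$ and a small $\epsilon>0$, define
\begin{align*}
r=x-f-\delta+\epsilon b\langle y\rangle^p,\qquad E=\{z\in S',\ r\leq0,\ x\geq-\delta\}.
\end{align*}
The set $E$ is compact, has no point over $bS'$, and contains a point with $x>0$. On $E$ we have $\epsilon\langle y\rangle^p\leq C$, with $C$ independent of $\epsilon$.

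Write $Wr=\re h-Wf-\delta W+\epsilon J$, where $J=W^{1-p}b\,(W^2+(\im h)^2)^{p/2}$. The real part of $\partial(Wr)/\partial h$ is $1/2$, and $\partial(Wr)/\partial\zeta$ is bounded on $E$. So at points of $E$ the complex tangent of $\{r=0\}$ is spanned by a vector $X=(1,X_2)$ which is bounded independently of $\epsilon$. We have
\begin{align*}
\mathrm{Lev}(J;X)=\tfrac14W(P_{1-p}b)\langle y\rangle^p+O(\langle y\rangle^{p-1})\leq C.
\end{align*}
Hence $\mathrm{Lev}(Wr;X)\leq-\delta W/4+C\epsilon<0$ for a small $\epsilon$, which we now fix.

Let $E_t$ be the image of $E$ under $(z,w)\mapsto(z,tw)$. There is a $t_0>0$, independent of $D$, such that for $0<t\leq t_0$ the image of $E\cap\{x=-\delta\}$ lies in $\Omega_\Phi$; indeed $\rho_\Phi\leq-\delta t+Ct^2$ there. For very small $t$ we have $E_t\subseteq D$, because $S'\times\{0\}\subseteq\overline{\Omega_\Phi}$.

Suppose there is a first $t\leq t_0$ for which $E_t$ contains a point $q\notin D$. Interior points of $E_t$ belong to some $E_{t'}$ with $t'<t$, and so they lie in $D$. Thus $q$ is the image of a point with $r=0$ and $x>-\delta$. Since the Levi form is negative there, some analytic disc centered at $q$ lies in the interior of $E_t$ except for its center. Translating this disc inwards and applying the Kontinuit\"atssatz gives $q\in D$, a contradiction. So $E_{t_0}\subseteq D$, and $E_{t_0}$ contains a point with $x>0$.
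\end{proof}

\begin{proposition}\label{prop:rate}
Let $\Phi$ be as in Lemma \ref{lem:hull} and $\mu$ as in Theorem \ref{thm:example}. For every small $\epsilon>0$ there is an $\eta>0$ with the following property. If $\widetilde\Phi$ is admissible and $\Phi\leq\widetilde\Phi\leq\Phi+\eta$ on $[0,d_0]$, then no pseudoconvex open set $D$ satisfies $\Omega_{\widetilde\Phi}(\mu(\epsilon))\subseteq D\subseteq\Omega_{\widetilde\Phi}(\epsilon)$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be smaller than the distance from the point of Lemma \ref{lem:hull} to $\Omega_\Phi$. Choose $\eta$ so that the $\mu(\epsilon)$-neighborhood of $\{\rho_\Phi<-\eta\}$ contains $\overline{\Omega_\Phi}$. A set $D$ as in the statement would satisfy $\overline{\Omega_\Phi}\subseteq D\subseteq\Omega_\Phi(\epsilon)$, contradicting the lemma.
\end{proof}

\section{Construction of the Stein Neighborhoods}\label{sec:stein}

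The next lemma provides the logarithmic margin described in Section \ref{sec:prelim}. We write $d_+=\max\{d,0\}$.

\begin{lemma}\label{lem:stein}
There are $c_1,C_0>0$ with the following property. Let $\Phi$ be admissible, let $t>0$ be sufficiently small (depending on $\Phi$), and put $M=c_1\log(1/t)$. Then there is a pseudoconvex open set $U\Subset V\times\C$ with
\begin{align*}
\{\rho_\Phi+C_0td_+<c_0Mt^2\}\subseteq U\subseteq\{\rho_\Phi<C_0t\}.
\end{align*}
\end{lemma}

\begin{proof}
Fix a smooth $\psi_0\colon\R\to[0,1]$ which is $0$ on $(-\infty,3/4]$ and $1$ on $[7/8,\infty)$, and put $\psi=\psi_0(\log|w|/\log t)$. Thus $\psi=1$ for $|w|\leq t^{7/8}$ and $\psi=0$ for $|w|\geq t^{3/4}$. Define
\begin{align*}
r=\rho_\Phi-tf+Mt^2g+M\psi f^*(y-tm)^2,\qquad U=\{(z,w)\in V\times\C\colon r<0\}.
\end{align*}
We have $r-\rho_\Phi=O(t)$, and $r-\rho_\Phi\to0$ in $\cC^1$ as $t\to0$. So the second inclusion holds, and $U$ is relatively compact with $\cC^2$ boundary. On $\overline S$ we have $f^*\leq Cf$ and $g\leq-c_0+Cf$, whence
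\begin{align*}
r-\rho_\Phi\leq-c_0Mt^2+(-t+CMt^{3/2})f\leq-c_0Mt^2.
\end{align*}
Outside $\overline S$ we have $f^*<0$, $|f|\leq Cd$ and $g\leq-c_0+Cd$, whence $r-\rho_\Phi\leq-c_0Mt^2+C_0td$. This gives the first inclusion.

It remains to check the Levi condition on $bU$. With $\varphi=\Phi(d)$, write
\begin{align*}
Wr&=\re(h-th_0)+W\varphi+H,\\
H&=W\big(e^{\theta^2}|w|^2+Mt^2g+M\psi f^*(y-tm)^2\big).
\end{align*}
Where $|w|\geq t^{3/4}$, the complex Hessian of $Wr$ is positive by \eqref{eq:phi} and \eqref{eq:strict}, since $Mt^2=o(|w|^2)$.

Now consider a point of $bU$ with $|w|<t^{3/4}$, and put $s=|w|+t$. From $r=0$ we get $\varphi=O(t^{3/4})$. Since $(\Phi')^2\leq2\Phi\max_{[0,d_0]}\Phi''$ on $[0,d_0]$, this gives $|\nabla\varphi|=O(t^{3/8})$. A derivative of $H$ of order at most two, in which $j$ of the differentiations are in $h$ or $\overline h$, is $O(Ms^{2-j})$. Consequently the complex tangent of $bU$ is spanned by
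\begin{align*}
X=(1,th_0'+e),\qquad e=O(|\nabla\varphi|+\varphi+Ms^2).
\end{align*}
With $X_0=(1,th_0')$ we obtain, uniformly as $t\to0$,
\begin{align}\label{eq:tilt}
\mathrm{Lev}(H;X)-\mathrm{Lev}(H;X_0)=O\big(M(s|e|+|e|^2)\big)=o(|\nabla\varphi|+\varphi+s^2).
\end{align}

The number $4\,\mathrm{Lev}(H;X_0)$ is the Laplacian of $H$ along the curve $h=th_0+\mathrm{const}$ through our point. Along this curve, $\nabla\psi$ and $\Delta\psi$ are $O(1/\log(1/t))$, and they vanish unless $|w|\geq t^{7/8}$. So the terms in which $\psi$ is differentiated are bounded by $Cc_1|w|^2$, with $C$ independent of $\Phi$. We fix $c_1$ so small that they are absorbed by half of \eqref{eq:strict}. By \eqref{eq:key}, the other terms containing $M$ add up to $c_0Mt^2W$ if $|w|\leq t^{7/8}$, and to $O(Mt^2)=o(|w|^2)$ otherwise. In both cases $\mathrm{Lev}(H;X_0)\geq cs^2$. Together with \eqref{eq:phi} and \eqref{eq:tilt}, this shows that $\mathrm{Lev}(Wr;X)>0$ for small $t$.
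\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix a smooth convex function $\chi$ with $\chi(u)=0$ for $u\leq1$ and $\chi(u)=u-2$ for $u\geq3$. For small $t$ put
\begin{align*}
l_t=\frac{c_0c_1}{4C_0}\,t\log(1/t),\qquad\chi_t(u)=C_0tl_t\,\chi(u/l_t).
\end{align*}
Then $\chi_t(d)\geq C_0td_+-c_0Mt^2/2$. So the set $U$ of Lemma \ref{lem:stein} contains the closure of $\Omega_{\Phi+\chi_t}$. Moreover
\begin{align*}
\chi_t''(u)=\frac{C\chi''(u/l_t)}{\log(1/t)}
\end{align*}
is supported in $[l_t,3l_t]$ and tends to $0$ uniformly. Its oscillation on an interval of length $r<1/e$ is at most $C\min\{1,r/l_t\}/\log(1/l_t)\leq C/\log(1/r)$.

Start with a smooth admissible $\Phi_0$ vanishing near $0$. We define $\Phi_k=\Phi_{k-1}+\chi_{t_k}$ recursively. Each $\Phi_k$ is admissible and vanishes near $0$, so Proposition \ref{prop:rate} assigns to it numbers $\epsilon_k<1/k$ and $\eta_k>0$. We take $t_k<1/k$ so small that:
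\begin{itemize}
\item Lemma \ref{lem:stein} applies to $\Phi_{k-1}$ and $t_k$, and yields a set $U_k$,
\item $\|\chi_{t_k}\|_{\cC^2([0,d_0])}\leq2^{-k}\min\{1,\eta_1,\dots,\eta_{k-1}\}$,
\item the interval $[l_{t_k},3l_{t_k}]$ lies in $(0,d_0)$ and is disjoint from the previous ones.
\end{itemize}
The limit $\Phi$ of the $\Phi_k$ is admissible. Since the supports of the $\chi_{t_k}''$ are disjoint, $\Phi''$ has modulus of continuity $O(1/\log(1/r))$ on $(-\infty,d_0]$. Put $\Omega=\Omega_\Phi$. Then
\begin{align*}
\overline\Omega\subseteq\overline{\Omega_{\Phi_k}}\subseteq U_k\subseteq\{\rho_\Phi<C_0t_k+2^{1-k}\},
\end{align*}
so the $U_k$ form a Stein neighborhood basis of $\overline\Omega$. Finally, $\Phi_k\leq\Phi\leq\Phi_k+\eta_k$ on $[0,d_0]$, and Proposition \ref{prop:rate} gives the second assertion.
\end{proof}

\section{Optimality of the Boundary Regularity}\label{sec:optimal}

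From now on $\Omega$ is as in Theorem \ref{thm:optimal}, and the notation of Sections \ref{sec:prelim}--\ref{sec:stein} is no longer in force. The domain $\Omega$ is pseudoconvex, being the interior of an intersection of pseudoconvex open sets. Let $\rho$ be the signed distance to $b\Omega$, which is of class $\cC^{2,\alpha}$ near $b\Omega$. We write $u\cdot v=u_1v_1+u_2v_2$ and $u^\perp=(u_2,-u_1)$, and put
\begin{align*}
n=2(\rho_{z_1},\rho_{z_2}),\qquad\nu=\overline n,\qquad L=n^\perp.
\end{align*}
Thus $\nu$ is the outer unit normal and $L$ is a unit complex tangent. For a function $f$ let
\begin{align*}
f_L=\sum L_jf_{z_j},\qquad f_{\overline L}=\sum\overline L_jf_{\overline z_j},\qquad Df=\sum L_j\overline L_kf_{z_j\overline z_k}.
\end{align*}
Put $\ell=D\rho$ and $K=\{z\in b\Omega\colon\ell(z)=0\}$. We may assume that $K\neq\emptyset$. Since $|n|=1$, there are H\"older continuous functions $a,\chi$ with
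\begin{align}\label{eq:frame}
n_{\overline L}=an+2\ell\overline L,\qquad n_L=-\overline an+\chi\overline L.
\end{align}
We set $S=n_L-\overline an$ and $q=|a|^2+\frac12|\chi|^2+2\ell^2$.

Let $\pi$ be the nearest point projection onto $b\Omega$. If $A$ is the real Hessian of $\rho$ at $\pi(\zeta)$, then the real Hessian at $\zeta$ is $A(I+\rho A)^{-1}=A-\rho A^2+O(\rho^2)$; see \cite[Section 14.6]{GT}. Also $|AL|^2+|A(iL)|^2=2|n_L|^2+2|n_{\overline L}|^2=4q$. Hence the complex Hessian of $\rho$ at $\zeta$ in the direction $x_1L+x_2\nu$ equals
\begin{align}\label{eq:hess}
\big(\ell(\pi(\zeta))-q\rho+O(\rho^2)\big)|x_1|^2+\re(a\overline x_1x_2)+O(|x_2|^2).
\end{align}
At a point of $K$, the quadratic Taylor term $\rho_2$ of $\rho$ satisfies, by \eqref{eq:frame},
\begin{align}\label{eq:taylor}
\rho_2(\mu L+r)=\re\big(\mu S\cdot r+\tfrac12\mu^2S\cdot L\big)+2\re(n\cdot r)\re(\overline a\mu)+\rho_2(r)
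\end{align}
for $\mu\in\C$ and $r\in\C^2$. The role of the operators $P_s$ is now played by
\begin{align*}
\cL_sf=Df-2s\re(af_L)+\big(s^2|a|^2+\tfrac s2|\chi|^2\big)f.
\end{align*}

We have no Riemann surface in $K$ at our disposal. As a substitute we use an analogue of leafwise Brownian motion \cite{Ga}; see \cite{RY,Ku} for the standard stochastic calculus involved. Extend $n$ (and so $L$), $a$ and $\chi$ to compactly supported functions on $\C^2$ of the same regularity. Let $B$ be a complex Brownian motion with $d\langle B,\overline B\rangle=dt$, in its own augmented filtration. Define
\begin{gather*}
dZ_t=L(Z_t)\,dB_t,\qquad Z_0=z,\qquad\tau=\inf\{t\geq0\colon Z_t\notin K\},\\
W_t=\exp\Big(-2\re\int_0^t\overline a(Z)\,dB+\frac12\int_0^t|\chi(Z_u)|^2\,du\Big).
\end{gather*}
The process $Z$ is strong Markov. The pair $(Z,W)$ depends continuously on $z$, locally uniformly in time and in probability. On bounded time intervals all moments of $W^{\pm1}$ are bounded. For $z\in K$, the event $\{t\leq\tau\}$ means that $Z([0,t])\subseteq K$, which is a closed condition on the path. By It\^o's formula, $W^sf(Z)$ has drift $W^s\cL_sf(Z)$. The limit
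\begin{align*}
\Lambda(s)=\lim_{t\to\infty}\frac1t\log\sup_{z\in K}\E_z[W_t^s;\,t\leq\tau]\in[-\infty,\infty)
\end{align*}
exists by submultiplicativity and is convex in $s$ by H\"older's inequality. It is negative if and only if the supremum is less than $1$ for some $t$. So $\{\Lambda<0\}$ is an open interval.

Fix $R$ with $f_0=R^2-|z|^2\geq1$ on $\overline\Omega$. For small $|s|$ we have $\cL_sf_0\leq-cf_0$ on $K$, so $e^{ct}W_t^sf_0(Z_t)$ is a supermartingale up to time $\tau$. Therefore $\Lambda<0$ near $0$, and for some $\gamma_0>0$
\begin{align}\label{eq:tails}
\Prob_z(\tau\geq t)\leq Ce^{-ct},\qquad\omega(z,\delta):=\Prob_z\Big(\min_{t\leq\tau}W_t\leq\delta\Big)\leq C\delta^{\gamma_0}.
\end{align}

The following three lemmas are proved in Section \ref{sec:remaining}. Only the second one uses the Stein neighborhoods.

\begin{lemma}\label{lem:smooth}
If $\Lambda(s)<0$, there is a smooth function $f>0$ on $\C^2$ with $\cL_sf<0$ on $K$.
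\end{lemma}

\begin{lemma}\label{lem:crucial}
Let $1<p<2$ and $\Lambda(1-p)<0$. Then $\Lambda(1)\leq0$. If in addition $p>(4+\alpha)/(2+\alpha)$, then $\Lambda(1)<0$.
\end{lemma}

\begin{lemma}\label{lem:reverse}
If $0<s<1$ and $\Lambda(s)<0$, then $\Lambda<0$ on $(-s,0]$.
\end{lemma}

Lemma \ref{lem:reverse} replaces the symmetry between $P_s$ and $P_{-s}$. It is motivated by Ledrappier's invariance principle \cite{Le}; compare also Yum's relation between the Diederich--Forn{\ae}ss and Steinness indices of worm domains \cite{Yum}. The last step of the next proof is a low regularity version of \c{S}ahuto\u{g}lu's criterion \cite{Sa}.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Lemma \ref{lem:crucial} with $p$ near $1$ gives $\Lambda(1)\leq0$. By convexity $\Lambda<0$ on $[0,1)$, and by Lemma \ref{lem:reverse} also on $(-1,0]$. Lemma \ref{lem:crucial} with $p$ near $2$ now gives $\Lambda(1)<0$. Take $f$ from Lemma \ref{lem:smooth} with $s=1$.

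The complex tangent of $\{\rho=\epsilon f\}$ is spanned by $L+x_2\nu$ with $x_2=2\epsilon f_L+O(\epsilon^2)$. By \eqref{eq:hess}, the Levi form of $\rho-\epsilon f$ in this direction is
\begin{align*}
\ell(\pi(\zeta))-\epsilon(\cL_1f+2\ell^2f)(\zeta)+O(\epsilon^2).
\end{align*}
For small $\epsilon$ this is positive: near $K$ because of the second term, and elsewhere because of the first. So $r=\rho/f$ is the required defining function. The set $\{r<\epsilon\}$ lies between $\Omega(c\epsilon)$ and $\Omega(C\epsilon)$, which gives $1$-H-convexity.
\end{proof}

\section{Remaining Proofs}\label{sec:remaining}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Choose $\vartheta\in(0,1)$ such that $s'=s/\vartheta$ satisfies $\Lambda(s')<0$. Then choose $T,\lambda>0$ with $\sup_K\E_z[W_T^{s'};T\leq\tau]<e^{-2\lambda T}$. Approximate $a,\chi$ uniformly by smooth functions $a_j,\chi_j$ with supports in a fixed ball, and let $W^{(j)}$, $\cL^{(j)}_s$ be the corresponding weights and operators. Let $V\geq0$ be smooth, constant outside a ball, and have zero set $K$. Put
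\begin{align*}
u_j(t,z)=\E_z\Big[(W_t^{(j)})^{s'}\exp\Big(-j\int_0^tV(Z_u)\,du\Big)\Big].
\end{align*}
If $z_j\to z$, then $\limsup u_j(T,z_j)\leq\E_z[W_T^{s'};Z([0,T])\subseteq K]$. Hence $u_j(T,\cdot)<e^{-\lambda T}$ on $K$ for large $j$.

Since $L\in\cC^{1,\alpha}$, the process $Z$ is continuously differentiable in $z$, and the derivative has moments of all orders \cite[Chapter 4]{Ku}. So $g=\int_0^Te^{\lambda t}u_j(t,\cdot)\,dt$ is positive and of class $\cC^1$. It satisfies
\begin{align*}
(\cL^{(j)}_{s'}-jV+\lambda)g=e^{\lambda T}u_j(T,\cdot)-1
\end{align*}
in the sense of distributions. For smooth $L$ this is the Feynman--Kac formula. In general, approximate $L$ in $\cC^1$ by smooth fields; the corresponding functions $g$ converge locally uniformly with bounded gradients, so the equation passes to the limit.

The coefficients of $D$ are $\cC^1$ and $\nabla g$ is continuous. By Friedrichs' lemma, the commutator of $D$ with mollification, applied to $g$, therefore tends to $0$ locally uniformly. After mollifying, we may thus assume that $g$ is smooth and $\cL^{(j)}_{s'}g<-\lambda g$ on $K$. Put $f=g^\vartheta$ and $\Gamma=|g_L/g-s'\overline a_j|$. On $K$ we have
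\begin{align*}
\cL_s^{(j)}f/f=\vartheta\cL^{(j)}_{s'}g/g-\vartheta(1-\vartheta)\Gamma^2\leq-\vartheta\lambda-\vartheta(1-\vartheta)\Gamma^2,
\end{align*}
while $|\cL_sf-\cL_s^{(j)}f|/f\leq o(1)(1+\Gamma)$ as $j\to\infty$. So $\cL_sf<0$ on $K$ for large $j$.
\end{proof}

The proof of Lemma \ref{lem:crucial} needs two preparations. Call a process $Y$ \emph{holomorphic} if $dY=Y'\,dB$. Sums, products and holomorphic functions of such processes are holomorphic. Put
\begin{align*}
\xi_t=W_tn(Z_t),\qquad\Sigma_t=W_t^2S(Z_t).
\end{align*}
The function $S$ is not differentiable, but pseudoconvexity makes up for this.

\begin{lemma}\label{lem:jets}
For $z\in K$ there is a stopping time $\sigma>0$ such that $\xi$ and $\Sigma$ are holomorphic on $[0,\sigma\wedge\tau]$. There we have $\xi'=WS(Z)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which $t=1$, $|B_t|=1$ or $|\xi_t-\xi_0|=1/2$. All processes are stopped at $\sigma\wedge\tau$. Let $V$ be a $\C^2$-valued holomorphic process with $V$ and $V'$ bounded. Put $X=\rho(Z+\epsilon V)$ and suppose that, for $j=1$ or $j=2$, the quotient $X/\epsilon^j$ converges uniformly to a bounded process $Y$ as $\epsilon\downarrow0$. We claim that $WY$ is a submartingale.

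At the point $Z+\epsilon V$, write $L(Z)+\epsilon V'=x_1L+x_2\nu$. Then $x_1=1+O(\epsilon)$ and $x_2=O(\epsilon)$. By \eqref{eq:hess} and since $\ell\geq0$ on $b\Omega$, we have $dX=\re(x_2\,dB)+H\,dt$ with
\begin{align*}
H\geq-q(Z)X+\re(a(Z)x_2)-o(1)(|X|+|x_2|).
\end{align*}
Since $dW=W(-2\re(\overline a\,dB)+q\,dt)$, the drift of $WX$ is at least $-o(1)(|X|+|x_2|)$. Choose $C$ with $|X|\leq C\epsilon^j$. The drift of $(X+C\epsilon^j)^2$ is at least $\frac14|x_2|^2-O(\epsilon^{2j})$, so $\E\int|x_2|^2dt=O(\epsilon^{2j})$. Dividing $WX$ by $\epsilon^j$ and letting $\epsilon\to0$ proves the claim.

For constant $V$ and $j=1$ we get that $\re(\xi\cdot V)$ is a submartingale. As $V$ is arbitrary, $\xi$ is a martingale. Because $n$ is $\cC^1$, the covariations of $\xi$ with $B$ and $\overline B$ are given by the chain rule. Martingale representation and \eqref{eq:frame} yield
\begin{align*}
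d\xi=W(n_L-\overline an)\,dB+W(n_{\overline L}-an)\,d\overline B=WS\,dB.
\end{align*}

Next let $e=i\nu(z)/(\xi\cdot\nu(z))$ and $V=m\xi^\perp+\kappa e$, where $\kappa\in\R$ and $m=m_0e^{m_1B}$ with $m_0,m_1\in\C$. Then $\re(\xi\cdot V)=0$, so the claim applies with $j=2$. By \eqref{eq:taylor},
\begin{align*}
\re\big(\tfrac12m^2\Sigma\cdot\xi^\perp+\kappa m\Sigma\cdot e\big)+\kappa^2W\rho_2(e)
\end{align*}
is a submartingale. Taking $\kappa=0$ and varying $m_0$, we see that $m^2\Sigma\cdot\xi^\perp$ is a martingale. Subtracting its contribution, dividing by $\kappa$ and letting $\kappa\downarrow0$, we see in the same way that $m\Sigma\cdot e$ is a martingale. If $Y$ and $e^BY$ are both martingales, the $d\overline B$-term in the representation of $Y$ vanishes. So $\Sigma\cdot\xi^\perp$ and $\Sigma\cdot e$ are holomorphic. Since $\xi^\perp,e$ is a holomorphic frame, $\Sigma$ is holomorphic.
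\end{proof}

\begin{lemma}\label{lem:criterion}
Let $F\colon K\to(0,\infty)$ be bounded and lower semicontinuous, and let $\lambda\in\R$. Suppose that for each $z\in K$ there is a stopping time $\sigma>0$ such that
\begin{align*}
\E_z[e^{-\lambda\sigma'}W_{\sigma'}F(Z_{\sigma'});\,\sigma'\leq\tau]\leq F(z)\qquad\text{for all }\sigma'=\sigma\wedge t,\ t>0.
\end{align*}
Then $\Lambda(1)\leq\lambda$.
\end{lemma}

\begin{proof}
The function $u(t,z)=\E_z[W_t;t\leq\tau]$ is upper semicontinuous. Given $\lambda'>\lambda$ and $T>0$, let $A>0$ be the maximum of $e^{-\lambda't}u/F$ on $[0,T]\times K$, attained at $(t,z)$. If $t>0$, the strong Markov property gives
\begin{align*}
u(t,z)\leq Ae^{\lambda't}\,\E_z[e^{-\lambda'\sigma'}W_{\sigma'}F(Z_{\sigma'});\,\sigma'\leq\tau]<Ae^{\lambda't}F(z),
\end{align*}
a contradiction. So $A=\max(1/F)$ for every $T$, and $\Lambda(1)\leq\lambda'$.
\end{proof}

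\begin{proof}[Proof of Lemma \ref{lem:crucial}]
We apply Lemma \ref{lem:criterion} to a modified distance from $K$ to the complement of a Stein neighborhood.

\emph{Step 1: the function $F$.} By Lemma \ref{lem:smooth} there is a smooth $b>0$ with $\cL_{1-p}b<0$ on $K$. Choose $k$ with $2<k<\min\{2+\alpha,2p\}$ and put $k'=k/(k-1)$. Then $k<3$ and $2k'>k$. For the first assertion we put $\epsilon=0$. For the second we take $k=2+\alpha/2$, so that $k'<p$, and a small $\epsilon\in(0,1]$ which is fixed in Step 4.

Let $A$ and $N$ be large and put $E=e^{N(R^2-|z|^2)}$. For $z\in K$, $\mu\in\C$ and $r\in\C^2$, write $w=n(z)\cdot r$, $x=\re w$, $\zeta=z+\mu L(z)+r$, and
\begin{align*}
\Psi(z,\mu,r)={}&\re\big(w+\mu S\cdot r+\tfrac12\mu^2S\cdot L\big)+b\,(|w|^p-A|x|^p)\\
&+E\,(|r|^2+|\mu|^k)-\epsilon E^{-1}|x|^{k'}.
\end{align*}
Put $G=|w|^p+|r|^2+|\mu|^k$ and suppose $\rho(\zeta)\geq0$. By \eqref{eq:taylor}, the first term of $\Psi$ is $\rho(\zeta)+O(|x||\mu|+|r|^2+|\mu|^{2+\alpha})$. Moreover $|x|\leq\rho(\zeta)+C(|\mu|^2+|r|^2)$. So, as $(\mu,r)\to0$,
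\begin{align}\label{eq:small}
|x|^p+|x|^{k'}+|x||\mu|+|\mu|^{2+\alpha}=o(\rho(\zeta)+G).
\end{align}
For large $N$ there is thus a $\delta_0>0$ such that
\begin{align}\label{eq:lower}
\Psi\geq c\,(\rho(\zeta)+G)\qquad\text{if }|\mu|,|r|\leq\delta_0\text{ and }\zeta\notin\Omega.
\end{align}

By hypothesis, $\overline\Omega$ has arbitrarily small neighborhoods $U$ with smooth strictly pseudoconvex boundary. For such a $U$ let
\begin{align*}
F(z)=\min\{\Psi(z,\mu,r)\colon|\mu|,|r|\leq\delta_0,\ \zeta\notin U\}.
\end{align*}
This function is positive and lower semicontinuous. Testing with $\mu=0$ and $r\in\R\nu(z)$ shows that $F\to0$ uniformly as $U$ shrinks. By \eqref{eq:lower} the minimizers $(\mu,r)$ tend to $0$ as well. Below, $o(\cdot)$ refers to this limit, and the constants $c,C$ do not depend on $U$, $z$ or $\epsilon$.

Fix $z$ and a minimizer $(\mu,r)$. There we have
\begin{align}\label{eq:eta}
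\eta:=2\partial_r\Psi=(1+e)n+\mu S+O(|r|),\qquad e=O(|w|^{p-1}+|x|^{k'-1}),
\end{align}
with $e\in\C$. As $\eta\neq0$, the point $\zeta$ lies on $bU$, and the complex tangent of $bU$ at $\zeta$ is $\ker\eta$. Varying $\mu$ with $\zeta$ fixed gives
\begin{align}\label{eq:critical}
\eta\cdot L=2\partial_\mu\Psi=S\cdot r+\mu S\cdot L+O(|\mu|^{k-1}).
\end{align}

\emph{Step 2: moving the minimizer.} For any $\zeta'\in\ker\eta$, strict pseudoconvexity provides a holomorphic germ $\phi\colon(\C,0)\to\C^2\setminus U$ with $\phi(0)=\zeta$ and $\phi'(0)=\zeta'$. Put $\beta=N\overline z\cdot L(z)$ and, for small $t\leq\tau$,
\begin{align*}
m_t=\mu e^{2\beta B_t/k},\qquad r_t=\phi(B_t)-Z_t-m_t\xi_t^\perp,\qquad h_t=\xi_t\cdot r_t.
\end{align*}
These processes are holomorphic. At time $0$,
\begin{align}\label{eq:prime}
r'=\zeta'-(1+2\beta\mu/k)L-\mu S^\perp,\qquad h'=S\cdot r+n\cdot r'.
\end{align}
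Since $\eta\cdot\nu\neq0$, we can choose $\zeta'$ so that $\overline L\cdot r'=\beta\,\overline L\cdot r$. The pair $(W_tm_t,r_t)$ competes in the definition of $F(Z_t)$. Therefore $W_tF(Z_t)\leq Y_t$, with equality at $t=0$, where
\begin{align*}
Y={}&\re\big(h+m\Sigma\cdot r+\tfrac12m^2\Sigma\cdot\xi^\perp\big)+W^{1-p}b(Z)\big(|h|^p-A|\re h|^p\big)\\
&+E(Z)\big(W|r|^2+W^{1+k}|m|^k\big)-\epsilon W^{1-k'}E(Z)^{-1}|\re h|^{k'}.
\end{align*}

\emph{Step 3: the drift of $Y$.} The first term is a local martingale by Lemma \ref{lem:jets}. We bound the drifts of the other three terms by continuous processes, and record the values of these bounds at $t=0$. In the second and fourth terms, It\^o's formula is applied with $|\cdot|$ replaced by $(|\cdot|^2+\varsigma)^{1/2}$. The estimates below for these two terms hold uniformly in small $\varsigma>0$, as long as $W$ is near $1$ and $h$ is small. So they persist in integrated form as $\varsigma\to0$.

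Let $\Pi(w)=|w|^p-A|x|^p$. The second term has drift at most
\begin{align*}
(\cL_{1-p}b)\Pi+C|\Pi_w||h'|+\tfrac b4\big(p^2|w|^{p-2}-Ap(p-1)|x|^{p-2}\big)|h'|^2.
\end{align*}
Here $|\Pi_w|\leq|w|^{p-1}+A|x|^{p-1}$ and $|x|^{p-2}\geq|w|^{p-2}$. If $A$ is large, Young's inequality bounds this drift by $-c|w|^p+C|x|^p-|w|^{p-2}|h'|^2$. For small $U$ it is thus at most
\begin{align*}
-c|w|^p+C|x|^p-6E(z)|h'|^2.
\end{align*}

For the third term, note that $E(Z_t)=E(z)e^{-Nt}|\Theta_t|^2$, where $\Theta=\exp(-N\int\overline Z\cdot dZ)$ is holomorphic. By our choices, at time $0$ we have $(\Theta^{2/k}m)'=0$ and $(\Theta r)'=(h'-S\cdot r-\beta w)\nu$. So the drift of this term is at most
\begin{align*}
E(z)\big((C_*-N)(|r|^2+|\mu|^k)+6|h'|^2+6|\beta w|^2\big),
\end{align*}
where $C_*$ does not depend on $N$.

For the fourth term, $\cL_{1-k'}(E^{-1})\geq(N-C_*)E^{-1}$ on $K$, and $|x|^{k'}$ is convex. For large $N$ its drift is therefore at most
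\begin{align*}
-2c\epsilon|x|^{k'}+C\epsilon|x|^{k'-1}|h'|\leq-c\epsilon|x|^{k'}+C\epsilon|h'|^{k'}.
\end{align*}
With $A$ and $N$ now fixed, and since $|w|^2=o(|w|^p)$, the bounds add up to at most
\begin{align}\label{eq:drift}
-cG+C|x|^p-c\epsilon|x|^{k'}+C\epsilon|h'|^{k'}.
\end{align}
Suppose that \eqref{eq:drift} is less than $\lambda F(z)$ for every $z\in K$. By continuity of the bounds, $e^{-\lambda t}Y_t$ is then a bounded positive supermartingale on $[0,\sigma\wedge\tau]$ for some stopping time $\sigma>0$. Lemma \ref{lem:criterion} then gives $\Lambda(1)\leq\lambda$.

\emph{Step 4: conclusion.} If $\epsilon=0$, then \eqref{eq:drift} is at most $C|x|^p=o(F(z))$ by \eqref{eq:small} and \eqref{eq:lower}. Hence $\Lambda(1)\leq0$.

Now let $k'<p$, and put $\varrho=|e|+|\mu|+|r|$. Insert \eqref{eq:eta}, \eqref{eq:critical} and \eqref{eq:prime} into $\eta\cdot\zeta'=0$. The terms $\mu S\cdot L$ and $\mu\,n\cdot S^\perp=-\mu S\cdot L$ cancel. Since $|r'|\leq C(|h'|+|r|)$, we are left with
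\begin{align*}
h'=O\big(|\mu|^{k-1}+\varrho|h'|+\varrho^2\big).
\end{align*}
Let $G_1=G+|x|^{k'}$. We have $\varrho\leq CG_1^{1/k}$, because $(p-1)/p>(k'-1)/k'=1/k$. As $2k'>k$, it follows that $|h'|^{k'}\leq C|\mu|^k+o(G_1)$. Also $|x|^p=o(G_1)$. Fix first $\epsilon$ and then $U$ small enough. Then \eqref{eq:drift} is at most $-c\epsilon G_1$. Since $\zeta\notin U$, the quantity $G_1$ has a positive lower bound independent of $z$. So Step 3 applies with some $\lambda<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reverse}]
Fix $\gamma\in(0,s)$. We show that the function $\omega$ in \eqref{eq:tails} satisfies
\begin{align}\label{eq:goal}
\omega(z,\delta)\leq C\delta^\gamma.
\end{align}
This suffices. Indeed, $\sup_{t\leq\tau}W_t^{-1}$ then has uniformly bounded moments of every order less than $\gamma$. H\"older's inequality and the exponential tail of $\tau$ give $\Lambda<0$ on $(-\gamma,0]$.

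\emph{Step 1: an adjoint formula.} The operator $\cL^b_s=\cL_s-\ell\partial_\nu$, where $\partial_\nu$ is the real normal derivative, acts on functions on $b\Omega$. The field $L=n^\perp$ has zero divergence and is tangent to the level sets of $\rho$. Since $|\nabla\rho|=1$, it also has zero divergence with respect to surface measure on $b\Omega$. So $\Delta_bf=\re((f_L)_{\overline L})$ is formally self-adjoint on real functions. From \eqref{eq:frame} we get $L_{\overline L}=aL-2\ell\nu$, and hence
\begin{align*}
\cL_s^bf=\Delta_bf-(2s+1)\re(af_L)+\big(s^2|a|^2+\tfrac s2|\chi|^2\big)f.
\end{align*}
We also get $[L,\overline L]=\overline a\overline L-aL+O(\ell)$. Using $a=\overline n\cdot n_{\overline L}$ and $\overline a=-\overline n\cdot n_L$, we find
\begin{align*}
2\re a_L=|n_{\overline L}|^2-|n_L|^2+\overline n\cdot[L,\overline L]n=2|a|^2-|\chi|^2+O(\ell).
\end{align*}
This holds in the sense of distributions, as one sees by approximating $n$ in $\cC^1$ while keeping the vector fields fixed. It follows that the formal adjoint of $\cL^b_{-1-s}$ is $\cL^b_s+O(\ell)$, where the error is a multiplication operator.

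\emph{Step 2: a subsolution on $b\Omega$.} The function $\omega$ is nondecreasing in $\delta$. It is upper semicontinuous, by the continuous dependence of $(Z,W)$ on $z$ and the tail bound for $\tau$. For $0<\epsilon<1/2$ put $u=\max\{\omega-\epsilon,0\}$. By \eqref{eq:tails}, $u$ vanishes for small $\delta$. The Markov property and Jensen's inequality give
\begin{align}\label{eq:sub}
u(z,\delta)\leq\E_z[u(Z_\sigma,\delta/W_\sigma);\,\sigma\leq\tau]
\end{align}
for bounded stopping times $\sigma$ such that $W>\delta$ on $[0,\sigma]$.

Let $\kappa>0$ be small, and let $\delta_1>0$ be small depending on $\kappa$. Neither will depend on $\epsilon$. For $z'\in b\Omega$ define
\begin{align*}
g(z')=\max_{z\in K,\ 0<\delta\leq1}\frac{u(z,\delta)}{\delta^{1+\gamma}Q},\qquad Q=1+\frac{|n(z)\cdot v|^2+\kappa|v|^2}{\delta^2},\qquad v=z'-z.
\end{align*}
This function is semiconvex in $\cC^2$ charts. Put $C_1=1/(\kappa\delta_1^2)$. If $g(z')>C_1$, then every maximizer satisfies $|v|<\delta_1$ and $\delta<1$.

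Consider such a point $z'$, a maximizer $(z,\delta)$, and a $\cC^2$ function $\psi$ on $b\Omega$ touching $g$ from above at $z'$. Put $\Gamma=|\psi_L(z')|/\psi(z')$. We claim that
\begin{align}\label{eq:claim}
\cL^b_{-1-\gamma}\psi(z')\geq-\eta(1+\Gamma)^2\psi(z'),
\end{align}
where $\eta>0$ can be made arbitrarily small by the choice of $\kappa$ and $\delta_1$.

Let $Z'_t$ be the projection of $z'+L(z')B_t$ to $b\Omega$ along the fixed direction $\nu(z')$. This is a $\cC^2$ function of $B_t$, and at time $0$ we have $dZ'=L(z')\,dB-\ell(z')\nu(z')\,dt$. Put $v_t=Z'_t-Z_t$, $h_t=\xi_t\cdot v_t$ and $Q_t=1+\delta^{-2}(|h_t|^2+\kappa W_t^2|v_t|^2)$. For small $t\leq\tau$,
\begin{align*}
u(Z_t,\delta/W_t)\leq\delta^{1+\gamma}W_t^{-1-\gamma}\psi(Z'_t)Q_t,
\end{align*}
with equality at $t=0$. The right hand side has continuous drift. By \eqref{eq:sub} and since $u(z,\delta)>0$, this drift is nonnegative at time $0$.

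We estimate the contribution of $Q_t$ at time $0$. Let $w=n(z)\cdot v$, so that $\re w=O(|v|^2)$. By \eqref{eq:frame},
\begin{align*}
n(z)\cdot L(z')=-(n(z')-n(z))\cdot L(z)=-n_L\cdot v-\overline a\,\overline w+o(|v|).
\end{align*}
So the $dB$-coefficient of $h$ is $S\cdot v+n(z)\cdot L(z')=-2\overline a\re w+o(|v|)=o(|v|)$. The drift of $h$ is $-\ell(z')(1+O(|v|))$, and $\ell(z')=o(1)$ as $v\to0$. Hence the drift and the $dB$-coefficient of $|h|^2$ are $o(|v|^2)$. Those of $W^2|v|^2$ are $O(|v|^2)$, because $\re(n(z')\cdot v)=O(|v|^2)$. For small $\delta_1$, the drift and the $dB$-coefficient of $Q_t/Q$ are therefore $O(e)$, where $e=\kappa|v|^2/(\delta^2Q)$. We conclude that
\begin{align*}
\cL^b_{-1-\gamma}\psi(z')\geq-(Ce+o(1))(1+\Gamma)\psi(z').
\end{align*}
The term $o(1)$ accounts for evaluating $a$ and $\chi$ at $z'$ instead of $z$.

Finally, $\psi Q$ has a local minimum at $z'$. Differentiating along $L(z')$ gives
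\begin{align*}
\frac{\kappa|\overline v\cdot L(z')|}{\delta^2Q}\leq\Gamma+\frac{C|w||v|}{\delta^2Q}\leq\Gamma+C\kappa^{-1/2}.
\end{align*}
Since $|v|^2\leq C(|w|^2+|\overline v\cdot L(z')|^2)$, we get $e\leq C\kappa+C\delta_1(\Gamma+\kappa^{-1/2})$. This proves \eqref{eq:claim}.

\emph{Step 3: an integral bound.} By Alexandrov's theorem, \eqref{eq:claim} holds for $g$ itself almost everywhere on $\{g>C_1\}$. Let $\vartheta=(1+s)/(1+\gamma)>1$ and $G=\max\{g,C_1\}^\vartheta$. Almost everywhere on that set, for small $\eta$,
\begin{align*}
\frac{\cL^b_{-1-s}G}{G}=\vartheta\,\frac{\cL^b_{-1-\gamma}g}{g}+\vartheta(\vartheta-1)\Big|\frac{g_L}{g}+(1+\gamma)\overline a\Big|^2\geq-C\eta.
\end{align*}
On the complement of that set $G$ is constant. Since $G$ is semiconvex, the singular part of its Hessian is nonnegative. So $\cL^b_{-1-s}G\geq-C\eta G-CC_1^\vartheta$ holds on $b\Omega$ in the sense of measures. Integrate this against the function $f$ of Lemma \ref{lem:smooth}. Step 1 gives
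\begin{align*}
\int_{b\Omega}G\,\big(-\cL_sf-C\ell-C\eta f\big)\leq CC_1^\vartheta.
\end{align*}
For small $\eta$ and $\delta_1$, the bracket has a positive lower bound on $K(\delta_1)\cap b\Omega$. Elsewhere $G=C_1^\vartheta$. Hence
\begin{align}\label{eq:integral}
\int_{b\Omega}g\leq\int_{b\Omega}G\leq C_2,\qquad\text{with $C_2$ independent of }\epsilon.
\end{align}

\emph{Step 4: a pointwise bound.} Let $A$ be the maximum of $\delta^{-\gamma}u(z,\delta)$ on $K\times(0,1]$, attained at $(z_0,\delta)$. We bound $A$ independently of $\epsilon$; then \eqref{eq:goal} follows by letting $\epsilon\to0$. If $\delta\geq1/2$, then $A\leq2$. So assume $\delta<1/2$, and put
\begin{align*}
K_0=\{z\in K\colon u(z,2\delta)\geq A\delta^\gamma/2\},\qquad\pi_0(z)=\overline{L(z_0)}\cdot(z-z_0).
\end{align*}
Start $Z$ at $z_0$. Let $\sigma_1$ be the first time at which $W$ leaves $(1/2,2)$ or $Z$ leaves a ball of small fixed radius about $z_0$. Until then, $\pi_0(Z)$ is a complex Brownian motion run with a clock of speed between $1/2$ and $1$. Let $\sigma_2$ be the time at which this clock shows $t_0$. Fix $t_0>0$, independently of $z_0$, so that $\Prob(\sigma_1<\sigma_2)\leq1/6$.

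Apply \eqref{eq:sub} with $\sigma=\sigma_1\wedge\sigma_2$. The left hand side is $A\delta^\gamma$, and the integrand is at most $2A\delta^\gamma$. So $Z_\sigma\in K_0$ with probability at least $1/3$. Consequently a complex Gaussian of variance $t_0$ lies in $\pi_0(K_0)$ with probability at least $1/6$, and $\pi_0(K_0)$ has area at least $c$.

Thus $K_0$ contains at least $c\delta^{-2}$ points with mutual distances at least $2\delta$. The $\delta$-balls about these points cover a part of the three-dimensional manifold $b\Omega$ of measure at least $c\delta$. On this part $g\geq cA\delta^{-1}$, as we see by using the parameter $2\delta$ in the definition of $g$. By \eqref{eq:integral} we get $cA\leq C_2$.
\end{proof}

\end{document}
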